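\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\ep{\varepsilon}
\def\p{Painlev\'{e}}
\def\Ep{Ermakov-\p}
\def\bt{B\"{a}cklund transformation}
\def\PII{${\rm P}_{\rm II}$}
\def\PIV{${\rm P}_{\rm IV}$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Classification of Integrable Ermakov-Painlev\'{e} Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ermakov systems with any number of components, arbitrary analytic coupling and a frequency polynomial in the intensity are classified by the branching of the intensity. The Hamiltonian condition under which Ermakov-Painlev\'{e} II and IV systems are known to be integrable is proved to be necessary. Apart from these systems and their autonomous versions there is exactly one integrable family. It has two components, is not Hamiltonian, and is solved in hyperelliptic functions of genus two. A B\"{a}cklund transformation which requires no quadrature is obtained for all Hamiltonian Ermakov-Painlev\'{e} IV systems.
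\end{abstract}

\section{Introduction}

The \p\ equations were discovered by asking which nonlinear differential equations have solutions free of movable branching \cite{Ince}. Two equations from that classification are needed here. These are the fourth \p\ equation (\PIV)
\begin{equation}\label{PIV}
\omega''=\frac{(\omega')^2}{2\omega}+\tfrac32\omega^3+4z\omega^2+2(z^2-\alpha)\omega+\frac{\beta}{\omega},
\end{equation}
and the \p\ XXXIV equation
\begin{equation}\label{P34}
\omega''=\frac{(\omega')^2}{2\omega}+2\omega^2-z\omega+\frac{\beta}{\omega},
\end{equation}
whose solutions are polynomials in $z$, a solution of \PII\ and its derivative. For all values of the parameters, every solution of \eqref{PIV} or \eqref{P34} is meromorphic in $\mathbb C$, see \cite{GLS}.

Ermakov-Ray-Reid systems are solvable for a different reason. They consist of oscillators with a common frequency, coupled by a force which is homogeneous of degree $-3$. When the frequency depends only on $z$ they have a nonlinear superposition principle \cite{RR80} and can be linearised \cite{ARRO,RS96}, whatever the coupling. Singularities in that setting were studied by Athorne \cite{Ath}. Hamiltonian and linearisable subclasses in which the frequency depends on the solution were found by Haas and Goedert \cite{HG96,HG99}.

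Hybrids of the two kinds of equation were derived by Rogers \cite{R14a,R14b} from nonlinear Schr\"odinger systems. Rogers, Bassom and Clarkson \cite{RBC} considered the \Ep\ IV system
\begin{subequations}\label{EP4}
\begin{align}
\Phi_1''-\big[\tfrac34\Sigma^2+2z\Sigma+z^2-\alpha\big]\Phi_1&=\frac{S(\Phi_2/\Phi_1)}{\Phi_1^2\Phi_2},\\
\Phi_2''-\big[\tfrac34\Sigma^2+2z\Sigma+z^2-\alpha\big]\Phi_2&=\frac{T(\Phi_1/\Phi_2)}{\Phi_2^2\Phi_1},
\end{align}
\end{subequations}
where $\Sigma=\Phi_1^2+\Phi_2^2$ is the \emph{intensity}. They assumed that the right-hand sides come from a potential, that is,
\begin{equation}\label{Jform}
S(u)=2uJ(u)+u^2J'(u),\qquad T(1/u)=-u^2J'(u),
\end{equation}
for some function $J$. They showed that $\Sigma$ then satisfies \PIV, and recovered $\Phi_1,\Phi_2$ by quadratures. Rogers and Schief \cite{RS16} integrated \Ep\ II systems under the same assumption; see \cite{RS18} for a survey and \cite{RB26} for a recent application, in which \eqref{Jform} is again imposed. Since classical Ermakov systems need no such condition, it is natural to ask whether \eqref{Jform} can be dropped, and which other nonlinear frequencies are admissible.

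Both questions are answered here, in the sense of \p, for any number of components. The classification is stated in \S2 and proved in \S\S2--4. It shows that \eqref{Jform} is necessary for the system \eqref{EP4}. It also produces one non-Hamiltonian integrable family, which appears to be new. In \S5 a \bt\ of \PIV\ is lifted to the Hamiltonian \Ep\ IV systems.

\section{Integrability of \Ep\ Systems}

Consider the $N$-component system
\begin{equation}\label{sys}
\Phi''=\Delta(z,\Sigma)\Phi+F(\Phi),\qquad \Sigma=\Phi\cdot\Phi=\Phi_1^2+\dots+\Phi_N^2 .
\end{equation}
The force $F$ is holomorphic on a connected open cone $\mathcal C\subset\mathbb C^N$ on which $\Sigma\ne0$, and $F(\lambda\Phi)=\lambda^{-3}F(\Phi)$ for all $\lambda\in\mathbb C\setminus\{0\}$. The cone may be arbitrarily narrow, so that all analytic $S,T$ in \eqref{EP4} are included. The frequency $\Delta$ is a polynomial in $\Sigma$ of degree $M\ge1$, with coefficients holomorphic in a disc $\mathbb D$ (possibly $\mathbb C$).

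The substitution $\Phi=h(z)\widehat\Phi$, $\d\widehat z=h^{-2}\d z$ leaves $F$ unchanged and replaces $\Delta$ by $h^4\Delta(z,h^2\widehat\Sigma)-h^3h''$. There is therefore no loss, locally, in the normalisation
\begin{equation}\label{norm}
\Delta=\tfrac14(M+1)\Sigma^M+\text{lower powers of }\Sigma,
\end{equation}
which is adopted throughout.

The system is called \emph{Hamiltonian} if $F$ is a gradient. By Euler's identity this holds if and only if the vector field
\begin{equation}\label{K}
K=2F+\nabla(\Phi\cdot F)
\end{equation}
vanishes, and then $F=-\nabla V$ with $V=\tfrac12\Phi\cdot F$. For $N=2$, writing $V=J(\Phi_2/\Phi_1)/\Phi_1^2$ gives \eqref{Jform}.

\begin{definition}
The system \eqref{sys} has \emph{bounded branching} if there is an integer $n$ such that, for every local solution, analytic continuation of $\Sigma$ along closed paths in $\mathbb D$ yields at most $n$ different germs.
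\end{definition}

This requirement is much weaker than the \p\ property. It holds if $\Phi$, or $\Sigma$, or a fixed power of $\Sigma$ is always single-valued. It also holds if $\Sigma$ is a fixed algebraic function of $z$, a solution of a \p\ equation with meromorphic solutions, and its derivatives.

When $N=2$, polar coordinates $\Phi=r(\cos\theta,\sin\theta)$ are used, with unit vectors $e_r,e_\theta$.

\begin{theorem}\label{main}
The system \eqref{sys}, \eqref{norm} has bounded branching if and only if one of the following holds.
\begin{itemize}
\item[\rm(i)] $F$ is a gradient and $\Delta=\tfrac12\Sigma+a(z)$, with $a''=0$.
\item[\rm(ii)] $F$ is a gradient and $\Delta=\tfrac34\Sigma^2+2b(z)\Sigma+b(z)^2-\alpha$, with $b''=0$ and $\alpha$ constant.
\item[\rm(iii)] $N=2$, $\Delta=\tfrac34\Sigma^2-\alpha$ with $\alpha$ constant, and
\begin{equation}\label{exc}
F=\frac{4W e_r+W_\theta e_\theta}{12r^3}-\nabla\left(\frac{c_1+c_2W}{r^2W_\theta^2}\right),\qquad W=c_+\e^{4\i\theta}+c_-\e^{-4\i\theta},
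\end{equation}
where $c_1,c_2,c_\pm$ are constants and $(c_+,c_-)\neq(0,0)$.
\end{itemize}
In cases {\rm(i)} and {\rm(ii)}, $\Sigma$ is meromorphic in $\mathbb C$. In case {\rm(iii)}, $F$ is not a gradient and $\Sigma^2$ is single-valued.
\end{theorem}

Taking $b=z$ shows that the class of systems integrated in \cite{RBC} cannot be enlarged within \eqref{EP4}.

\begin{corollary}\label{cor}
For the system \eqref{EP4} with analytic $S$ and $T$, the following are equivalent: the system has bounded branching; every intensity $\Sigma$ is meromorphic in $\mathbb C$; every intensity satisfies \PIV\ for some $\beta$; $S$ and $T$ have the form \eqref{Jform}.
\end{corollary}

The starting point is the classical Ermakov transformation \cite{RR80,ARRO}, applied with a frequency which depends on the solution. Let $Y(t)$ be a local solution of the autonomous system
\begin{equation}\label{Y}
\ddot Y=F(Y),
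\end{equation}
where dots denote $t$-derivatives, and define
\begin{equation}\label{qdef}
q(t)=Y\cdot Y,\qquad Q(\psi_1,\psi_2)=\psi_1^2\,q(\psi_2/\psi_1),\qquad \beta(t)=q\ddot q-\tfrac12\dot q^2 .
\end{equation}

\begin{lemma}\label{super}
Suppose that $\psi=(\psi_1,\psi_2)$ satisfies
\begin{equation}\label{psi}
\psi''=\Delta\big(z,Q(\psi)\big)\psi,\qquad \psi_1\psi_2'-\psi_2\psi_1'=\pm1 .
\end{equation}
Then
\begin{equation}\label{Phi}
\Phi=\psi_1\,Y(t),\qquad t=\psi_2/\psi_1,
\end{equation}
solves \eqref{sys}, with $\Sigma=Q(\psi)$. Every solution of \eqref{sys} arises locally in this way. With the upper sign, and for $\Sigma\neq0$, \eqref{psi} is equivalent to
\begin{equation}\label{St}
\Sigma\Sigma''-\tfrac12(\Sigma')^2=2\Sigma^2\Delta(z,\Sigma)+\beta(t),\qquad t'=q(t)/\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
Since $t'=\pm\psi_1^{-2}$, we have $\Phi''=\psi_1''Y+\psi_1^{-3}\ddot Y=\Delta\Phi+F(\Phi)$. Given initial data at $z_0$, take $Y(0)=\Phi(z_0)$, $\dot Y(0)=\Phi'(z_0)$, $\psi(z_0)=(1,0)$ and $\psi'(z_0)=(0,1)$. Finally, the relations $\Sigma=\psi_1^2q(t)$ and $t'=\psi_1^{-2}$ give the identity
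\[
\Sigma\Sigma''-\tfrac12(\Sigma')^2=2\Sigma^2\psi_1''/\psi_1+\beta(t).
\]
Thus \eqref{psi} implies \eqref{St}, and the converse follows on setting $\psi_1=(\Sigma/q)^{1/2}$, $\psi_2=t\psi_1$.
\end{proof}

From \eqref{Y} we have $\ddot q=2\dot Y\cdot\dot Y+2Y\cdot F$, and so
\begin{equation}\label{q3}
\dddot q=2K(Y)\cdot\dot Y,\qquad \dot\beta=q\,\dddot q .
\end{equation}
Hence $F$ is a gradient if and only if $q$ is a polynomial of degree at most two for every $Y$. In that case $\beta=4\mathcal I$ is constant, where
\[
\mathcal I=\tfrac12\big[\Sigma\,\Phi'\cdot\Phi'-(\Phi\cdot\Phi')^2\big]+\Sigma V
\]
is the Ermakov invariant. It is also convenient to introduce
\begin{equation}\label{E}
E=\frac{(\Sigma')^2+2\beta}{8\Sigma}-\tfrac12\int_0^\Sigma\Delta(z,\sigma)\,\d\sigma,
\end{equation}
for which \eqref{St} gives, for any $F$,
\begin{equation}\label{Eprime}
E'=\frac{q\dot\beta}{4\Sigma^2}-\tfrac12\int_0^\Sigma\frac{\partial\Delta}{\partial z}(z,\sigma)\,\d\sigma .
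\end{equation}

The sufficiency of (i) and (ii) now follows, as in \cite{RS16,RBC} for $N=2$. If $a'\ne0$ in (i), or $b'\neq0$ in (ii), then an affine change of $z$ and a scaling of $\Sigma$ turn the first equation of \eqref{St} into \eqref{P34} or \eqref{PIV}, respectively. Otherwise $E$ is constant, so $(\Sigma')^2$ is a cubic or quartic polynomial in $\Sigma$, and $\Sigma$ is an elliptic function or a degeneration of one. In all these cases $\Sigma$ is meromorphic in $\mathbb C$.

\section{Branching of Solutions}

The necessary conditions come from two scaling limits, in the manner of \p's $\alpha$-method \cite[Chapter XIV]{Ince}. The leading terms at a pole of $\Sigma$ do not involve $F$, so the limit of small intensity is considered first.

\begin{lemma}\label{small}
Let $\Sigma^m$ be the lowest positive power of $\Sigma$ which occurs in $\Delta$. If \eqref{sys} has bounded branching, then
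\begin{equation}\label{cond}
\frac{\d^{2m+1}}{\d t^{2m+1}}\,q^m=0
\end{equation}
for every solution $Y$ of \eqref{Y}. In particular, if $m=1$ then $F$ is a gradient.
\end{lemma}

\begin{proof}
Since \eqref{Y} is autonomous, it suffices to prove \eqref{cond} at $t=0$. Write $q^m=\sum_{k\ge0}p_kt^k$ and suppose that $p_{2m+1}\neq0$. Fix $x_0>0$ so large that $Y$ is holomorphic, with values in $\mathcal C$, for $|t|\le2/x_0$. Choose $z_0\in\mathbb D$ at which the coefficient of $\Sigma^m$ in $\Delta$ has a value $\delta\ne0$. On setting $z=z_0+\ep x$ and $\psi=\ep^{1/2}\xi(x)$, equation \eqref{psi} becomes
\begin{equation}\label{xi}
\xi_{xx}=\ep^2\Delta\big(z_0+\ep x,\ep Q(\xi)\big)\xi,\qquad \Sigma=\ep Q(\xi).
\end{equation}
Take $\xi=(x_0,1)$ and $\xi_x=(1,0)$ at $x=x_0$, so that the Wronskian is $-1$. For $\ep=0$ the solution is $\xi=(x,1)$, with $t=1/x$, and $Q(\xi)$ is equal to
\[
s(x)=x^2q(1/x),\qquad\text{where}\quad s^m=\sum_{k\ge0}p_kx^{2m-k}.
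\]

Fix an integer $n$. For small $\ep$, the solution continues $n$ times around the circle $|x|=x_0$ and depends holomorphically on $\ep$. Write it as $\xi=\sum_k\ep^k\xi^{(k)}$. By \eqref{xi}, the components of $\xi^{(k)}$ are polynomials in $x$ for $k\le m+1$, while
\[
\xi^{(m+2)}_{xx}=\delta\,s(x)^m\,(x,1)+\text{polynomial}.
\]
Each circuit therefore adds to $\xi^{(m+2)}$ the vector
\[
\delta\oint(x-\eta)\,s(\eta)^m(\eta,1)\,\d\eta=2\pi\i\delta\,\big(\tfrac12x\mu_x-\mu,\ \tfrac12\mu_x\big),
\]
where $\mu(x)=p_{2m+1}x^2-2p_{2m+2}x+p_{2m+3}$. As $Q$ is homogeneous of degree two, its gradient at $(x,1)$ is $(s_x,\,2s-xs_x)$. Hence the branch $\Sigma_k$ of $\Sigma$ obtained after $k\le n$ circuits satisfies, near $x=x_0$,
\begin{equation}\label{jump}
\Sigma_k-\Sigma_0=2\pi\i k\delta\,\ep^{m+3}\,(s\mu_x-s_x\mu)+O(\ep^{m+4}).
\end{equation}

If $s\mu_x-s_x\mu$ vanished identically, then $s$ would be a constant multiple of the nonzero polynomial $\mu$. This is impossible, since $s^m$ contains the term $p_{2m+1}x^{-1}$. Thus the germs $\Sigma_0,\dots,\Sigma_n$ are distinct for small $\ep\neq0$. As $n$ is arbitrary, this contradicts bounded branching. The last statement follows from \eqref{q3}.
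\end{proof}

\begin{remark}
For a non-Hamiltonian \Ep\ IV system, $m=1$ and $\delta=2z_0$. The proof then gives, for each $n$, a solution with more than $n$ branches inside any prescribed disc. If $F$ and $\alpha$ are real and the disc meets the real axis, this solution may be chosen to have real initial data.
\end{remark}

The limit of large intensity restricts the frequency. For gradient $F$ the following conditions are those of the classical theory \cite{Ince}. What is needed here is that they persist for every $F$, and under the weaker hypothesis.

\begin{lemma}\label{large}
If \eqref{sys} has bounded branching, then $M\le2$. If $\Delta=\tfrac12\Sigma+a(z)$ then $a''=0$. If $\Delta=\tfrac34\Sigma^2+2b(z)\Sigma+a(z)$ then $b''=0$ and $a-b^2$ is constant.
\end{lemma}

\begin{proof}
Fix a solution $Y$ near $t=0$ and a point $z_0\in\mathbb D$. With $z=z_0+\ep x$, $\Sigma=\ep^{-2/M}s$ and $\ep>0$, equations \eqref{St} become
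\begin{equation}\label{big}
ss_{xx}-\tfrac12s_x^2=\tfrac12(M+1)s^{M+2}+O(\ep^{2/M}),\qquad t_x=\ep^{1+2/M}q(t)/s .
\end{equation}
The term involving $\beta(t)$ is $O(\ep^{2+4/M})$. Start with $t=0$. Along any fixed path on which a solution of the limiting equation is holomorphic and nonzero, the solution of \eqref{big} with nearby initial data exists for small $\ep$, and $t$ remains close to $0$.

Suppose that $M\geq3$. The limiting equation is satisfied by the function $s(x)$ which inverts $x=\int\d s/y$ on the curve $y^2=s^{M+2}-s$, from a base point at which $y\neq0$. The differential $\d s/y$ is holomorphic on the compactified curve, so its group of periods $\Lambda$ is nontrivial. With $\zeta=\e^{\pi\i/(M+1)}$, the automorphism $(s,y)\mapsto(\zeta^2s,\zeta y)$ shows that $\zeta\Lambda=\Lambda$. Since $0<|\zeta-1|<1$, the group $\Lambda$ contains arbitrarily small nonzero elements.

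A loop on the curve which avoids $s=0,\infty$ and has period $\lambda$ gives a path in the $x$-plane from $0$ to $\lambda$, at the end of which the germ of the solution is $s(x-\lambda)$. For small $\lambda$, returning to $0$ along a segment gives the value $s(-\lambda)$. These values are distinct for distinct small $\lambda$, because $s_x(0)\ne0$. Any finite number of them remain distinct for small $\ep>0$, so the branching is unbounded.

Now let $M\le2$. By \eqref{St}, $\beta$ is a differential polynomial in $\Sigma$. Hence the value of $E$ in \eqref{E} is determined by the germ of $\Sigma$. Substitution in \eqref{St} shows that there are solutions which, on a fixed number of circuits of $|z-z_0|=\ep$, have the form
\[
\Sigma=\frac4{(z-z_0)^2}+O(1)\quad(M=1),\qquad
\Sigma=\pm\frac1{z-z_0}-b(z_0)+O(\ep)\quad(M=2).
\]
The integral in \eqref{Eprime} equals $a'\Sigma$ or $b'\Sigma^2+a'\Sigma$, respectively, and the term involving $\dot\beta$ is $O(\ep^2)$. Consequently each circuit changes $E$ by
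\[
-4\pi\i\,a''(z_0)+O(\ep)\qquad\text{or}\qquad-\pi\i\,\big[b''\pm(a-b^2)'\big](z_0)+O(\ep).
\]
If the leading term is nonzero, then $n$ circuits give $n+1$ distinct germs for small $\ep$. It must therefore vanish, for every $z_0$ and both signs.
\end{proof}

\section{Non-Hamiltonian Integrable Systems}

Lemmas \ref{small} and \ref{large} leave only one situation in which $F$ might not be a gradient. This is $\Delta=\tfrac34\Sigma^2-\alpha$, for which $m=2$ and \eqref{cond} reads
\begin{equation}\label{five}
\frac{\d^5}{\d t^5}\,q^2=2\big(qq^{(5)}+5\dot q\,q^{(4)}+10\,\ddot q\,\dddot q\big)=0 .
\end{equation}
The forces with this property are now determined.

\begin{lemma}\label{N3}
If $N\neq2$ and \eqref{five} holds for every solution of \eqref{Y}, then $F$ is a gradient.
\end{lemma}

\begin{proof}
For $N=1$ there is nothing to prove, so let $N\ge3$. Regard $q=Y\cdot Y$ as a function on $\mathbb C^N$, and put $v=\dot Y$, $D=v\cdot\nabla$ and $G=K(Y)\cdot v$. By \eqref{Y} and \eqref{q3}, condition \eqref{five} is a polynomial identity in $v$. Its terms of degree three give
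\begin{equation}\label{G}
qD^2G+5(Dq)(DG)+10(D^2q)G=0 .
\end{equation}
In terms of $R=q^4K$ and $g=R\cdot v$, this is
\begin{equation}\label{g}
qD^2g-3(Dq)(Dg)+6(D^2q)g=0 .
\end{equation}
Since $D^3q=0$, applying $D$ three times to \eqref{g} gives $qD^5g=0$. Hence $D^6g=0$ and $D^5(u\cdot\nabla)g=0$ for every vector $u$. Differentiating $D^6g=0$ with respect to $v$ in the direction $u$ gives
\[
6D^5(u\cdot\nabla)g+D^6(R\cdot u)=0 .
\]
Thus $D^6(R\cdot u)=0$ for all $u$ and $v$. It follows that $R$ is a polynomial, and that \eqref{g} holds on all of $\mathbb C^N$.

At a point $Y\neq0$ of the null cone $q=0$, equation \eqref{g} reduces to
\begin{equation}\label{null}
(Y\cdot v)\,Dg=2(v\cdot v)\,g .
\end{equation}
As $N\ge3$, the vectors $v$ with $v\cdot v\ne0$ are dense in the tangent space $Y\cdot v=0$. By \eqref{null} they satisfy $R\cdot v=0$. Hence $R=\lambda Y$ on the cone, for some function $\lambda$ holomorphic away from the vertex. Dividing \eqref{null} by $Y\cdot v$ now gives $Dg=2\lambda\,v\cdot v$ for all $v$. On the other hand, differentiating $R=\lambda Y$ along a tangent vector $v$ gives $Dg=\lambda\,v\cdot v$. Therefore $\lambda=0$, and the irreducible polynomial $q$ divides $R$.

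Suppose that $K\ne0$. Then $K=R_p/q^p$ with $p\le3$, where the polynomial $R_p$ is not divisible by $q$. Also $p\ge1$, because $K$ is homogeneous of negative degree. Multiplying \eqref{G} by $q^{p+1}$ and setting $q=0$ gives
\[
p(p-4)(Dq)^2\,R_p\cdot v=0
\]
for all $v$. So $R_p$ vanishes on the cone, which is a contradiction. Hence $K=0$.
\end{proof}

\begin{lemma}\label{N2}
Let $N=2$. Then $F$ is a non-gradient force for which \eqref{five} holds for every solution of \eqref{Y} if and only if $F$ has the form \eqref{exc}.
\end{lemma}

\begin{proof}
Write $F=r^{-3}(f_1e_r+f_2e_\theta)$, where $f_1,f_2$ depend only on $\theta$. Define $U$ and $W$ locally by $U_\theta=-f_2$ and $W=2f_1-4U$, so that
\begin{equation}\label{FUW}
F=-\nabla\frac{U}{r^2}+\frac{W}{2r^3}\,e_r,\qquad K=\frac{W_\theta}{2r^3}\,e_\theta .
\end{equation}
Thus $F$ is not a gradient precisely when $W$ is nonconstant. In terms of $L=r^2\dot\theta$ and the variable $\tau$ given by $\d\tau=\d t/q$, equation \eqref{Y} yields
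\begin{equation}\label{ang}
\theta_\tau=L,\qquad L_\tau=-U_\theta,\qquad \beta=2r^3\ddot r=4\mathcal I+W(\theta),
\end{equation}
where $\mathcal I=\tfrac12L^2+U$ is the Ermakov invariant.

From $\beta_\tau=q^2\dddot q$ we obtain
\[
\beta_{\tau\tau\tau}=q^4q^{(5)}+5q^3\dot q\,q^{(4)}+2q^3\ddot q\,\dddot q+4q^2\dot q^2\,\dddot q,
\qquad
8\beta\beta_\tau=8q^3\ddot q\,\dddot q-4q^2\dot q^2\,\dddot q .
\]
Hence \eqref{five} is equivalent to $\beta_{\tau\tau\tau}+8\beta\beta_\tau=0$. By \eqref{ang} this is
\[
L^3\big(W_{\theta\theta\theta}+16W_\theta\big)-L\big(W_\theta U_{\theta\theta}+3W_{\theta\theta}U_\theta-32W_\theta U-8WW_\theta\big)=0 .
\]
Since $L$ is arbitrary, both brackets must vanish. After adding a constant to $U$, the first gives $W_{\theta\theta}=-16W$, so $W$ is as in \eqref{exc}. The second is then a linear equation for $U$, with the particular solution $-\tfrac1{12}W$. Its homogeneous part is $(W_\theta^3U_\theta)_\theta=32W_\theta^3U$, which has the independent solutions $W_\theta^{-2}$ and $WW_\theta^{-2}$. Therefore
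\[
U=-\tfrac1{12}W+\frac{c_1+c_2W}{W_\theta^2},
\]
and \eqref{FUW} becomes \eqref{exc}. That formula is rational in $\Phi$, so it holds throughout $\mathcal C$. All of these steps are reversible.
\end{proof}

These systems are integrated by means of a result of Cosgrove \cite[equation (7.26)]{Cos}, see also \cite[\S5]{CMV}. For constant $A$ and $B$, the general solution of the autonomous F-VI equation
\begin{equation}\label{FVI}
y''''=18yy''+9(y')^2-24y^3+Ay^2+\tfrac19A^2y+B
\end{equation}
is meromorphic in $\mathbb C$, and is expressed in hyperelliptic functions of genus two. In particular every solution of \eqref{FVI} is single-valued. Indeed, branching along a given closed path would persist under small changes of the initial data and of $A$ and $B$.

\begin{lemma}\label{F6}
In case {\rm(iii)} of Theorem \ref{main}, the function $y=\Sigma^2-\tfrac{10}9\alpha$ satisfies \eqref{FVI}, with $A=-8\alpha$ and some constant $B$.
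\end{lemma}

\begin{proof}
By Lemma \ref{N2}, $q^2$ is a polynomial of degree at most four. Hence $w=\Sigma^2=P(\psi)$, where $P=Q^2$ is a binary quartic form with constant coefficients. Define $w_0=w,w_1,\dots,w_4$ by
\[
P(\psi+\lambda\psi')=\sum_{k=0}^4\binom4k w_k\lambda^k .
\]
Then \eqref{psi} gives $w_k'=(4-k)w_{k+1}+k\Delta w_{k-1}$. Eliminating $w_1,\dots,w_4$ in turn yields
\[
w^{(5)}-20\Delta w'''-30\Delta'w''+(64\Delta^2-18\Delta'')w'+(64\Delta\Delta'-4\Delta''')w=0,
\]
where primes on $\Delta$ denote total derivatives. With $\Delta=\tfrac34w-\alpha$ this is
\[
w^{(5)}=(18w-20\alpha)w'''+36w'w''-(72w^2-144\alpha w+64\alpha^2)w' .
\]
The substitution $w=y+\tfrac{10}9\alpha$ gives
\[
y^{(5)}=18yy'''+36y'y''-72y^2y'-16\alpha yy'+\tfrac{64}9\alpha^2y',
\]
which is the derivative of \eqref{FVI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency was shown in \S2 for cases (i) and (ii). In case (iii), Lemma \ref{F6} shows that $\Sigma^2$ is single-valued, so $\Sigma$ has at most two branches.

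Conversely, suppose that the branching is bounded. By Lemma \ref{large}, $\Delta$ is as in (i) or (ii). Unless $M=2$ and $b\equiv0$, we have $m=1$, and $F$ is a gradient by Lemma \ref{small}. If $M=2$ and $b\equiv0$, then Lemma \ref{small} gives \eqref{five}. By Lemmas \ref{N3} and \ref{N2}, either $F$ is a gradient or (iii) holds.
\end{proof}

In case (iii) no quadrature is needed to complete the solution. By \eqref{St} and \eqref{ang},
\[
c_+\e^{4\i\theta}+c_-\e^{-4\i\theta}=\tfrac12w''-\frac{3(w')^2}{8w}-\tfrac32w^2+2\alpha w-4\mathcal I,\qquad r^4=w .
\]
Thus $\Phi_1$ and $\Phi_2$ are algebraic functions of $y$, $y'$ and $y''$.

\begin{remark}
The choice $W=3\gamma\cos4\theta$, $c_1=c_2=0$ gives the Ermakov-Ray-Reid system
\begin{align*}
\Phi_1''-\big(\tfrac34\Sigma^2-\alpha\big)\Phi_1&=\gamma\,\Phi_1(\Phi_1^2-3\Phi_2^2)/\Sigma^3,\\
\Phi_2''-\big(\tfrac34\Sigma^2-\alpha\big)\Phi_2&=\gamma\,\Phi_2(\Phi_2^2-3\Phi_1^2)/\Sigma^3 .
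\end{align*}
For real data this is the complex Ermakov equation
\[
Z''=\big(\tfrac34|Z|^4-\alpha\big)Z+\gamma Z^{-3},\qquad Z=\Phi_1+\i\Phi_2 .
\]
It is integrable for all $\gamma$, although it violates \eqref{Jform} when $\gamma\ne0$. For the whole family \eqref{exc}, the ratio $t=\psi_2/\psi_1$ has Schwarzian derivative $2\alpha-\tfrac32q(t)^2/(t')^2$. As $q^2$ is a polynomial of degree at most four, this is a travelling wave reduction of the Krichever-Novikov equation \cite{KN}.
\end{remark}

\section{Action of a B\"{a}cklund Transformation}

In this section $\Delta=\tfrac34\Sigma^2+2z\Sigma+z^2-\alpha$ and $F=-\nabla V$, where $N$ and $V$ are arbitrary. Then $Q$ is a quadratic form of determinant $\tfrac12\beta$, whose symmetric bilinear form is denoted by $\langle\cdot,\cdot\rangle$. Take the upper sign in \eqref{psi}, and let
\[
\kappa^2=-2\beta,\qquad z^*=\int\frac{\d z}{\Sigma}.
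\]
A constant unimodular change of $\psi$ reduces $Q$ to $\kappa\psi_1\psi_2$ if $\beta\ne0$, and to $\psi_1^2$ if $\beta=0$. In this basis
\begin{equation}\label{basis}
\psi=(\Sigma/\kappa)^{1/2}\big(\e^{-\kappa z^*/2},\e^{\kappa z^*/2}\big)\qquad\text{or}\qquad\psi=\Sigma^{1/2}(1,z^*).
\end{equation}

In \cite{RBC}, transformations were applied to $\Sigma$ and the integral $z^*$ was then evaluated for particular hierarchies of solutions. The next theorem carries the whole solution along. It lifts the transformation $\mathcal T_+$ of Murata \cite{Mur}. A square-root form of that transformation was used for a scalar equation with $\beta=0$ in \cite{BCHM}.

\begin{theorem}\label{BT}
Let $\Phi=\psi_1Y(\psi_2/\psi_1)$ be a solution with parameter $\alpha$, and put
\[
X=\Sigma'-\Sigma^2-2z\Sigma,\qquad\Gamma=\tfrac12X+\alpha+1 .
\]
If $\Gamma\not\equiv0$, then
\begin{equation}\label{psit}
\widetilde\psi=\Gamma^{-1/2}\big[\psi'-(z+\tfrac12\Sigma)\psi\big]
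\end{equation}
satisfies \eqref{psi} with the same form $Q$ and with parameter $\alpha+2$. Hence $\widetilde\Phi=\widetilde\psi_1Y(\widetilde\psi_2/\widetilde\psi_1)$, wherever it is defined, solves the \Ep\ IV system with the same potential $V$ and parameter $\alpha+2$. It has the same Ermakov invariant, and its intensity is
\begin{equation}\label{Sigt}
\widetilde\Sigma=\frac{X^2+2\beta}{2\Sigma\,(X+2\alpha+2)} .
\end{equation}
\end{theorem}

\begin{proof}
Put $\nu=z+\tfrac12\Sigma$ and $\chi=\psi'-\nu\psi$. Then
\[
\Delta=\nu^2+\nu\Sigma-\alpha,\qquad X=2\langle\psi,\chi\rangle,\qquad\Gamma=\nu'+\nu^2-\Delta,
\]
and so $\chi'=-\nu\chi-\Gamma\psi$. With $\widetilde\Sigma=Q(\widetilde\psi)=Q(\chi)/\Gamma$, it follows that
\[
\Gamma'=\langle\psi,\chi\rangle'=Q(\chi)-\Gamma\Sigma=\Gamma(\widetilde\Sigma-\Sigma).
\]
Setting $\varphi=\Gamma^{1/2}\psi$ and $\widetilde\nu=z+\tfrac12\widetilde\Sigma$, we obtain
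\[
\widetilde\psi'=-\widetilde\nu\widetilde\psi-\varphi,\qquad\varphi'=\widetilde\nu\varphi+\Gamma\widetilde\psi,
\]
whence $\widetilde\psi''=(\widetilde\nu^2-\widetilde\nu'-\Gamma)\widetilde\psi$. Moreover
\[
\widetilde\nu'=1+\langle\widetilde\psi,\widetilde\psi'\rangle=1-\widetilde\nu\widetilde\Sigma-\langle\chi,\psi\rangle=\alpha+2-\widetilde\nu\widetilde\Sigma-\Gamma .
\]
Therefore $\widetilde\psi''=(\widetilde\nu^2+\widetilde\nu\widetilde\Sigma-\alpha-2)\widetilde\psi$, as required. The Wronskian is $\det(\widetilde\psi,\widetilde\psi')=\det(\psi,\chi)=1$. Finally, the Gram identity $Q(\psi)Q(\chi)-\langle\psi,\chi\rangle^2=\tfrac12\beta$ gives \eqref{Sigt}.
\end{proof}

\begin{corollary}
If $\Gamma\not\equiv0$ and $\widetilde\Sigma\not\equiv0$, then
\[
\int\frac{\d z}{\widetilde\Sigma}=\int\frac{\d z}{\Sigma}+
\begin{cases}\dfrac1\kappa\ln\dfrac{X+\kappa}{X-\kappa},&\text{if }\beta\neq0,\\[8pt]\dfrac2X,&\text{if }\beta=0.\end{cases}
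\]
\end{corollary}

\begin{proof}
Use the basis \eqref{basis}. If $\beta\ne0$, then $\chi_1/\psi_1=(X-\kappa)/(2\Sigma)$ and $\chi_2/\psi_2=(X+\kappa)/(2\Sigma)$, while $\kappa z^*=\ln(\psi_2/\psi_1)$. If $\beta=0$, then $z^*=\psi_2/\psi_1$ and $\chi_2/\chi_1-\psi_2/\psi_1=1/(\psi_1\chi_1)=2/X$.
\end{proof}

The case $\beta=0$ was obtained in \cite{RBC} for the bound state solutions. As an example with $\beta\neq0$, the seed $\Sigma=1/z$, with $\alpha=2$ and $\beta=-2$, gives
\[
\widetilde\Sigma=\frac{2z^2+1}{z(2z^2-1)},\qquad\int\frac{\d z}{\widetilde\Sigma}=\tfrac12z^2-\tfrac12\ln(2z^2+1).
\]

\begin{remark}
For the Calogero potential $V=\gamma^2\sum_{j<k}(\Phi_j-\Phi_k)^{-2}$, the components of $Y(t)$ are the eigenvalues of $A_0+tA_1$, see \cite{OP}. Here $A_0=\mathrm{diag}\,Y(0)$, and $A_1$ has diagonal entries $\dot Y_j(0)$ and off-diagonal entries $\i\gamma/[Y_j(0)-Y_k(0)]$. By Lemma \ref{super}, the general solution of the corresponding $N$-component \Ep\ IV system consists of the eigenvalues of $\psi_1A_0+\psi_2A_1$. Iteration of \eqref{psit} produces solutions with parameters $\alpha+2,\alpha+4,\dots$ by algebraic operations and differentiation alone.
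\end{remark}

\section{Conclusion}

Among Ermakov systems whose frequency is a nonconstant polynomial in the intensity, those with bounded branching are the Hamiltonian \Ep\ II and IV systems, their autonomous versions, and the two-component family \eqref{exc}. In particular, the condition \eqref{Jform} used in \cite{RBC} is both necessary and sufficient for the \Ep\ IV system.

Two limitations should be noted. First, for an excluded system the proofs give solutions with arbitrarily many branches, rather than one solution with infinitely many, and they do not address forms of integrability which dispense with the \p\ property \cite{RGT}. Second, the theorem concerns the intensity. In the Hamiltonian cases the components also involve the autonomous system \eqref{Y}, which is solvable by quadratures for $N=2$ but need not be for $N\ge3$.

The only \p\ transcendents which occur in the classification are those of \PII\ and \PIV. The hybrid systems of types V and VI proposed in \cite{RBC} should therefore be sought outside the class \eqref{sys}, for instance among systems whose frequency depends on $\Sigma'$.

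\end{document}
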